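\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Regularity from the boundary requires convexity]{Regularity from the boundary for degenerate Hessian equations requires convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberman and Silvestre showed that the solution of $\lambda_1[u]=0$, which is the convex envelope of its boundary data, inherits $C^{1,\alpha}$ regularity from that data. We determine which equations with the same degeneracy share this property. The main result is a dichotomy for homogeneous Hessian operators which are analytic in the ordered eigenvalues and do not involve the largest one. Either the operator is concave, and the $C^{1,\alpha}$ estimate holds for all $\alpha\in(0,1]$, or for every $\alpha>0$ there is real analytic data whose solution is not $C^{1,\alpha}$. For the equations $\lambda_j[u]=0$, $1<j<n$, we prove more: (i) the solution is Lipschitz but not differentiable for a $C^2$-open set of data, which contains a quartic polynomial; (ii) when $j$ and $n-j$ are large in terms of $d$ and $k$, every Lipschitz function of $d$ variables agrees, in an open ball, with a solution whose boundary data is $C^k$.
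\end{abstract}

\maketitle

\section{Introduction}

This article is about degenerate elliptic equations whose solutions can have creases. We ask when smooth boundary data is enough to prevent singularities.

Write $\lambda_1[u]\le\dots\le\lambda_n[u]$ for the eigenvalues of $D^2u$. The model equation is $\lambda_1[u]=0$, whose solution is the convex envelope of the boundary data. Since $|x_1|$ is a solution, there is no purely interior $C^1$ estimate. Oberman and Silvestre~\cite{OS} proved that nevertheless the solution with data $g$ on the unit sphere $S=\partial B_1\subset\R^n$ satisfies
\begin{equation}\label{est}
\norm{u}_{C^{1,\alpha}(B_{1/2})}\le C\norm{g}_{C^{1,\alpha}(S)},\qquad 0<\alpha\le1 .
\end{equation}

The function $|x_1|$ is a solution because the equation does not see the largest eigenvalue. We consider the general problem of this kind,
\begin{align}
F(D^2u):=f(\lambda_1[u],\dots,\lambda_{n-1}[u])&=0 &&\text{in } B_1,\tag{PDE}\label{PDE}\\
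u&=g &&\text{on } S.\tag{D}\label{D}
\end{align}
The function $f$ is defined on $\{\mu_1\le\dots\le\mu_{n-1}\}$, and we assume that
\begin{equation}\tag{A}\label{A}
\begin{cases}
f(\mu)\le f(\nu)\ \text{ if } \mu_i\le\nu_i \text{ for all } i,\\
f(\tau\mu+t(1,\dots,1))=\tau f(\mu)+t\ \text{ for } \tau\ge0,\ t\in\R,\\
f \text{ is real analytic where the $\mu_i$ are distinct.}
\end{cases}
\end{equation}
The examples include $\lambda_j$ for $j<n$, the truncated Laplacians $\lambda_1+\dots+\lambda_k$ for $k<n$, and all weighted traces $\sum a_i\lambda_i$ with $a_i\ge0$ and $a_n=0$, each divided by the sum of its weights. Equations which do not see the smallest eigenvalue are covered by changing $u$ to $-u$. For $g\in C^{1,1}$ the solution of \eqref{PDE},\eqref{D} is always Lipschitz. The question is whether it is any better.

\subsubsection*{Interior regularity}
Our main result, Theorem~\ref{thm:dichotomy}, says that \eqref{est} holds \emph{if and only if $F$ is concave}. Moreover, no weaker H\"older estimate survives. If $F$ is not concave, then for every $\alpha>0$ there is real analytic data for which $u$ is not $C^{1,\alpha}$ near the origin. For example, in $\R^3$ the equation $\lambda_1+a\lambda_2=0$ satisfies \eqref{est} for $0\le a\le1$, and has no H\"older exponent for the gradient when $a>1$.

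The positive half follows quickly from known estimates. The negative half comes from a criterion for arbitrary elliptic operators, Theorem~\ref{thm:singular}. It looks only at the limiting equation obtained when one eigenvalue tends to infinity.

\subsubsection*{Stable loss of differentiability}
For the equations $\lambda_j[u]=0$ with $1<j<n$, the gradient need not exist at all. Theorem~\ref{thm:stable} gives a quartic polynomial such that, for every $g$ close to it in $C^2$, the solution fails to be differentiable along an interior submanifold of dimension $n-3$. Thus Lipschitz is the optimal regularity for every intermediate eigenvalue, and the singularities cannot be removed by perturbing the data.

\subsubsection*{Prescribing the solution}
One might still hope for partial regularity, or for a Sobolev or $BV$ bound on the gradient. In high dimensions, Theorem~\ref{thm:universal} rules these out for any given finite smoothness of the data. For each $d$ and $k$ there is an $m$ such that, if $m\le j\le n-m$, then \emph{every} Lipschitz function of $x_1,\dots,x_d$ coincides near the origin with a solution of $\lambda_j[u]=0$ whose boundary data is $C^{k,1}$. The number $m$ grows linearly in $k$, which is the best possible rate.

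\subsubsection*{What is not proved}
We do not treat degenerate operators, such as $\lambda_1+\lambda_n$, which see both extreme eigenvalues. For a general nonconcave $F$ we exclude every H\"older exponent, but we do not decide whether solutions with smooth data are $C^1$. We also do not decide whether a partial regularity theorem holds for $C^\infty$ data.

\subsection{Related results}
Second derivative estimates for the convex envelope go back to~\cite{TU,CNS}; see~\cite{DF} for sharp results in general convex domains. Krylov~\cite{Krylov} developed the corresponding theory for degenerate Bellman equations, and Zhou~\cite{Zhou} proved the interior $C^{1,1}$ estimate with $C^{1,1}$ data that we use below. All of these results concern convex or concave operators.

Harvey and Lawson~\cite{HL} solved the Dirichlet problem for $\lambda_j[u]=0$ in the class of continuous functions. Blanc and Rossi~\cite{BR} described the solution by envelopes over affine subspaces, and as the value of a game. Weighted traces were studied in~\cite{FV}, and interior Lipschitz estimates for those with $a_1+a_n>0$ were recently obtained in~\cite{Lip}. We know of no earlier result which decides the H\"older continuity of the gradient for the nonconcave equations in~\eqref{A}, with one exception. The counterexamples of Martinez-Maure~\cite{MM} and Panina~\cite{Panina} to a conjecture of Aleksandrov on convex surfaces can be read as nonlinear one-homogeneous solutions of $\lambda_2[u]=0$ in $\R^3\setminus\{0\}$, of class $C^2$ and $C^\infty$ respectively. So a nondifferentiable solution with smooth data is implicit there when $n=3$. Such homogeneous examples cannot be analytic (see~\cite{HNY}).

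The idea of combining the Cauchy--Kovalevskaya theorem with a Legendre transform comes from work of Nadirashvili and Vl\u{a}du\c{t}~\cite{NV} and of Wang and Yuan~\cite{WY} on the special Lagrangian equation. For that equation Mooney and Savin~\cite{MS} went on to construct solutions which are not $C^1$. What we add to this method is a choice of Cauchy problem for which the order of the singularity can be prescribed freely, and only one sign has to be checked. It needs no special algebraic structure and no nondegeneracy. The coding in Section~\ref{sec:universal} is in the spirit of Whitney's function which is not constant on a connected set of critical points~\cite{Whitney}. The min-max representation of Lipschitz functions used there is familiar from differential games~\cite{ES}.

\section{The Dirichlet Problem}

\subsection{Viscosity solutions}
An operator $F$ on symmetric matrices is \emph{elliptic} if it is continuous and $F(X)\le F(Y)$ whenever $X\le Y$. A continuous function $u$ is a subsolution of $F(D^2u)=0$ if $F(D^2\psi(x))\ge0$ whenever $\psi\in C^2$ and $u-\psi$ has a local maximum at $x$. Supersolutions are defined by the opposite inequality at local minima, and a solution is both. We refer to~\cite{CIL}. The next proposition is standard, and applies in particular under~\eqref{A}.

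\begin{prop}\label{prop:basic}
Let $F$ be elliptic, with $F(0)=0$ and $F(X+tI)=F(X)+t$. For each $g\in C(S)$ there is a unique solution $u_g\in C(\overline{B_1})$ of $F(D^2u)=0$ with boundary values $g$. Moreover,
\begin{equation}\label{contraction}
\norm{u_g-u_h}_{L^\infty(B_1)}\le\norm{g-h}_{L^\infty(S)},
\end{equation}
and the Lipschitz constant of $u_g$ is at most $C(n)\norm{g}_{C^{1,1}(S)}$.
\end{prop}

\begin{proof}
Adding $\eps|x|^2$ makes a subsolution strict, so the comparison principle holds in bounded domains~\cite[Section 5.C]{CIL}. This gives uniqueness and~\eqref{contraction}.

For $x,x_0\in S$ we have $|x-x_0|^2=2x_0\cdot(x_0-x)$, which is affine in $x$. Hence a function $g\in C^{1,1}(S)$ lies between two affine functions which agree with it at $x_0$ and have slope at most $L=C\norm{g}_{C^{1,1}}$. These are barriers, so Perron's method~\cite[Theorem 4.1]{CIL} gives a solution with $|u(x)-u(x_0)|\le L|x-x_0|$ for $x_0\in S$. Comparing $u$ with $u(\cdot+h)$ in $B_1\cap(B_1-h)$ shows that $u$ is $L$-Lipschitz. Continuous data is handled by approximation, using~\eqref{contraction}.
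\end{proof}

\subsection{The maximum principle on planes}
By a plane we mean an affine subspace of $\R^n$, of any dimension. The following property of $\lambda_j$ is a form of the geometric description in~\cite{BR}.

\begin{lemma}\label{lem:planes}
Let $u\in C(\overline{B_1})$ solve $\lambda_j[u]=0$. Let $V$ be a plane, $D$ a relatively open subset of $V\cap B_1$ with relative boundary $\partial D$, and $\ell$ an affine function.
\begin{enumerate}
\item If $\dim V\ge j$ and $u\le\ell$ on $\partial D$, then $u\le\ell$ in $D$.
\item If $\dim V\ge n-j+1$ and $u\ge\ell$ on $\partial D$, then $u\ge\ell$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then for small $\eps>0$ all maximum points of $u-\ell+\eps|x|^2$ over $\overline D$ lie in $D$. Put $\psi=\ell-\eps|x|^2+K\dist(x,V)^2$. Maximize $u-\psi$ over the points of $\overline{B_1}$ whose orthogonal projection on $V$ lies in $\overline D$. As $K\to\infty$ the maximizers accumulate only in $D$, so for large $K$ they are local maxima in $B_1$. But $\lambda_j[\psi]=-2\eps<0$, a contradiction. For (2), apply (1) to $-u$, which solves $\lambda_{n-j+1}[-u]=0$.
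\end{proof}

\section{Geometry of the Singular Set}

\subsection{Two examples}\label{sec:examples}
We begin with a crease along a hypersurface. Let $3\le j\le n/2$, and write points of $\R^n$ as $(y,z)\in\R^j\times\R^{n-j}$. The function
\[
u(y,z)=-\bigl(1-2\min(|y|^2,|z|^2)\bigr)^2
\]
has the polynomial boundary values $-(|y|^2-|z|^2)^2$. Its gradient jumps across the cone $|y|=|z|$. To see that it is a solution, note that in $B_1$ it is nondecreasing in $|y|$ and in $|z|$. A given point $(y,z)$ therefore minimizes $u$ on the plane $(y,z)+y^\perp\times z^\perp$, which has dimension at least $n-2$. So a test function from above has $\lambda_j\ge\lambda_3\ge0$. The same point maximizes $u$ on the plane obtained by fixing the shorter of $y$ and $z$, which has dimension at least $j$. So a test function from below has $\lambda_j\le0$.

The second example works for all $1<j<n$. Write $x=(x_1,x_2,y,z)$ with $y\in\R^{j-1}$ and $z\in\R^{n-j-1}$. Thus $y_1=x_3$, and $z$ is absent if $j=n-1$. Let
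\begin{equation}\label{g0}
g_0=x_1^2x_2^2+y_1(x_1^2-x_2^2)-2|y|^2+|z|^2 .
\end{equation}
The planes
\[
V_1^0=\{x_2=0,\ z=0\},\qquad V_2^0=\{x_1=0,\ z=0\},\qquad W^0=\{y=0\}
\]
have dimensions $j$, $j$ and $n-j+1$, and
\begin{equation}\label{model}
\begin{aligned}
g_0-y_1&=-(2+y_1)|y|^2\le0 &&\text{on } V_1^0\cap S,\\
g_0+y_1&=-(2-y_1)|y|^2\le0 &&\text{on } V_2^0\cap S,\\
g_0&=x_1^2x_2^2+|z|^2\ge0 &&\text{on } W^0\cap S.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:planes}, the solution satisfies $u(0)\ge0$ and $u(te_3)\le-|t|$. Hence it is not differentiable at the origin.

The same argument applies to the $j$th eigenvalue of the complex Hessian in the ball of $\mathbb C^n$, $1<j<n$. Use complex planes, for which the proof of Lemma~\ref{lem:planes} is unchanged, and the data $(|x_1|^2-|x_2|^2)\operatorname{Re}y_1-2|y|^2$. So the interior $C^{1,1}$ theorem of Bedford and Taylor~\cite{BT} also fails for every intermediate eigenvalue.

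\subsection{Statement and proof of the stability theorem}
The second example appears to depend on its symmetries. In fact it does not.

\begin{thm}\label{thm:stable}
Let $1<j<n$. The polynomial~\eqref{g0} has a neighborhood $\mathcal U$ in $C^2(S)$ with the following property. For each $g\in\mathcal U$ there is a nonempty $C^1$ submanifold $\Sigma\subset B_{1/2}$ of dimension $n-3$ such that the solution of $\lambda_j[u]=0$ with data $g$ satisfies
\[
u(x+te_3)\le u(x)-|t|/2\qquad\text{for } x\in\Sigma,\ |t|\le1/2 .
\]
In particular $u$ is not differentiable at any point of $\Sigma$.
\end{thm}

\begin{proof}
We look for two affine functions, each tangent to $g$ at the ends of a chord, such that the two chords cross and the two functions agree on both chords.

\subsubsection*{The points of tangency}
Write $x''=(x_4,\dots,x_n)$, and let
\[
\ell_1=x_3+b+p\cdot x,\qquad \ell_2=-x_3+c+q\cdot x,
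\]
with $b,c\in\R$ and $p,q\in\R^n$ small. In the coordinates $(x_2,y,z)$ on $S$ near $\pm e_1$, the function $g_0-x_3$ equals $x_2^2-2|y|^2+|z|^2$ up to terms of third order. Near $\pm e_2$ the same holds for $g_0+x_3$, with $x_1$ in place of $x_2$. These four critical points are nondegenerate. So for $g$ near $g_0$, the restriction of $g-\ell_i$ to $S$ has a unique critical point $P_i^\pm$ near $\pm e_i$. It is a $C^1$ function of $(g,\ell_i)$, since $(g,x)\mapsto\nabla g(x)$ is $C^1$ on $C^2(S)\times S$. When $g=g_0$ we have, to first order,
\begin{equation}\label{points}
P_1^\pm=\bigl(\pm1,\tfrac12p_2,-\tfrac14p_3,Jp''\bigr),\qquad
P_2^\pm=\bigl(\tfrac12q_1,\pm1,-\tfrac14q_3,Jq''\bigr),
\end{equation}
where $J$ is a diagonal matrix with entries $-\frac14$ and $\frac12$.

\subsubsection*{Making the chords cross}
Let $L_i$ be the line through $P_i^+$ and $P_i^-$. The projections of $L_1$ and $L_2$ on the $(x_1,x_2)$-plane cross transversally. Let $O_i$ be the point of $L_i$ above the crossing. We impose the $4+4+(n-3)$ equations
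\begin{equation}\label{system}
(g-\ell_i)(P_i^\pm)=0,\qquad(\ell_1-\ell_2)(P_i^\pm)=0,\qquad O_1''=O_2''
\end{equation}
on the $n+5$ unknowns $b,c,p,q_1,q_2,q_3$. The parameters are $g$ and $q''$. When $g=g_0$ and $q''=0$, zero is a solution. By~\eqref{points}, the linearized system there is
\begin{gather*}
b\pm p_1=0,\qquad c\pm q_2=0,\\
b-c-\tfrac12p_3\pm(p_1-q_1)=0,\qquad b-c-\tfrac12q_3\pm(p_2-q_2)=0,\\
Jp''=0.
\end{gather*}
The first line gives $b=c=p_1=q_2=0$. The second then gives $p_3=q_3=q_1=p_2=0$, and the third gives $p''=0$. By the implicit function theorem, \eqref{system} has a small solution which is a $C^1$ function of $(g,q'')$ near $(g_0,0)$.

For this solution both lines lie in the hyperplane $\Pi=\{\ell_1=\ell_2\}$, which is a graph over the coordinates $(x_1,x_2,x'')$. Hence $O_1=O_2$; call this point $O$. At $(g_0,0)$ the derivative of $O''$ with respect to $q''$ is $J$. So for fixed $g$ near $g_0$, the point $O$ sweeps out a $C^1$ submanifold $\Sigma$ of dimension $n-3$ as $q''$ varies near $0$.

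\subsubsection*{The three planes}
Let $V_i$ be the $j$-dimensional plane which contains $L_i$ and is parallel to the $y$-directions. Let $W\subset\Pi$ be a plane of dimension $n-j+1$ which contains $L_1\cup L_2$ and is close to $W^0$. We claim that
\begin{equation}\label{perturbed}
g\le\ell_i\ \text{ on } V_i\cap S,\qquad g\ge\ell_1=\ell_2\ \text{ on } W\cap S.
\end{equation}
Each of the three functions in~\eqref{model} has finitely many zeros, namely $\pm e_1$, or $\pm e_2$, or all four of these points. At each zero its Hessian is definite. Identify the spheres in~\eqref{perturbed} with those in~\eqref{model} by similarities close to the identity. Then $g-\ell_i$ is $C^2$-close to the corresponding function in~\eqref{model}. So it has the required sign outside fixed small coordinate balls around the zeros. Inside each such ball it is strictly concave (on $V_i$) or strictly convex (on $W$), and by~\eqref{system} it has a critical point there with critical value zero. This proves~\eqref{perturbed}.

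\subsubsection*{Conclusion}
By Lemma~\ref{lem:planes}, $u\le\ell_i$ on $V_i\cap B_1$ and $u\ge\ell_1=\ell_2$ on $W\cap B_1$. Thus $u(O)=\ell_1(O)=\ell_2(O)$. The line $O+\R e_3$ lies in $V_1\cap V_2$, so
\[
u(O+te_3)-u(O)\le\min\bigl((1+p_3)t,\ (-1+q_3)t\bigr)\le-|t|/2. \qedhere
\]
\end{proof}

\section{$C^{1,\alpha}$ Regularity}

Lemma~\ref{lem:planes} is special to the operators $\lambda_j$. In this section we use a different construction, which applies to general elliptic operators, and then prove the main theorem.

\subsection{The equation at infinity}
For a symmetric $(n-1)\times(n-1)$ matrix $M$, a vector $b\in\R^{n-1}$ and $t>0$, put
\[
X(M,b,t)=\begin{pmatrix}M&0\\0&0\end{pmatrix}+\frac1t\,(b,1)\otimes(b,1).
\]
When $t$ is small this matrix has one large eigenvalue.

\begin{defn}\label{def:infinity}
An elliptic operator $F$ is \emph{analytic at infinity} near $M_0$ if there is a real analytic function $H$, defined in a neighborhood of $(M_0,0,0)$, such that
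\[
H(M,b,t)=F(X(M,b,t))\qquad\text{for } t>0 .
\]
The \emph{operator at infinity} is $G(M)=H(M,0,0)$.
\end{defn}

The operator $G$ is nondecreasing, since it is a limit of nondecreasing functions of $M$. The next theorem says that $F$ has singular solutions as soon as the set $\{G\ge0\}$ bends the wrong way at one boundary point.

\subsection{Construction of singular solutions}

\begin{thm}\label{thm:singular}
Let $F$ be elliptic and analytic at infinity near $M_0$. Suppose that $G(M_0)=0$, that $DG(M_0)\ne0$, and that for some symmetric matrix $Y$
\begin{equation}\label{bend}
DG(M_0)[Y]=0,\qquad D^2G(M_0)[Y,Y]>0 .
\end{equation}
Then for each integer $m\ge2$ there is a viscosity solution $u\in C^1(B_2)$ of $F(D^2u)=0$ which is real analytic in $B_2\setminus\{0\}$ and satisfies
\[
u(0,\dots,0,x_n)=c\,|x_n|^{1+\frac1{2m+1}},\qquad c>0 .
\]
\end{thm}

\begin{proof}
Write $x=(x',x_n)$ and $x'=(x_1,\hat x)$. The matrix $A=DG(M_0)$ is nonnegative and not zero. After permuting the coordinates of $x'$ we may assume that $A_{11}>0$.

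\subsubsection*{The transformed equation}
We first solve
\begin{equation}\label{dual}
H\bigl(D_{x'}^2w,\ \nabla_{x'}w_s,\ -w_{ss}\bigr)=0
\end{equation}
for a function $w(x',s)$ near the origin of $\R^n$. Since $A_{11}>0$, near $(M_0,0,0)$ the equation $H=0$ expresses $w_{11}$ as an analytic function of the other second derivatives. Fix $\eps>0$ so small that
\[
\kappa:=\tfrac12D^2G(M_0)[Y,Y]-\eps\sum_{i=2}^{n-1}A_{ii}>0,
\]
and let
\[
P(x',s)=\tfrac12(M_0+sY)x'\cdot x'-\tfrac\eps2s^2|\hat x|^2-\frac{s^{2m+2}}{(2m+1)(2m+2)} .
\]
The Cauchy--Kovalevskaya theorem gives an analytic solution of~\eqref{dual} with the same Cauchy data as $P$ on $\{x_1=0\}$ and with $D_{x'}^2w(0)=M_0$. Thus
\[
w=P+x_1^2\,\rho(x',s),\qquad \rho\text{ analytic},\quad\rho(0)=0 .
\]

\subsubsection*{The sign of $w_{ss}$}
On the axis $x'=0$ we have $\nabla_{x'}w_s=0$ and $-w_{ss}=s^{2m}$. Since $m\ge2$, equation~\eqref{dual} gives
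\[
G\bigl(M_0+sY-\eps s^2(I-e_1\otimes e_1)+2\rho(0,s)\,e_1\otimes e_1\bigr)=O(s^4).
\]
By~\eqref{bend}, the coefficient of $s$ on the left is $2A_{11}\rho_s(0)$, so $\rho_s(0)=0$. The coefficient of $s^2$ is then $\kappa+A_{11}\rho_{ss}(0)$, so $\rho_{ss}(0)<0$. It follows that in a small cylinder $U=\{|x'|<\delta,\ |s|<\delta\}$,
\begin{equation}\label{sign}
-w_{ss}=\eps|\hat x|^2+s^{2m}-x_1^2\rho_{ss}>0\qquad\text{except at the origin.}
\end{equation}

\subsubsection*{Transforming back}
By~\eqref{sign}, $-w_s$ is strictly increasing in $s$ for each $x'$. So the map
\[
(x',s)\mapsto(x',x_n)=(x',-w_s(x',s))
\]
is a homeomorphism of $U$ onto a neighborhood of $0$. It fixes the origin and is an analytic diffeomorphism elsewhere. Define
\[
u(x',x_n)=w(x',s)+sx_n .
\]
Away from the origin $u$ is analytic and $\nabla u=(\nabla_{x'}w,s)$. This expression is continuous at the origin, so $u\in C^1$. Put $b=\nabla_{x'}w_s$ and $t=-w_{ss}$. Then $ds=(b\cdot dx'+dx_n)/t$, and therefore
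\[
D^2u=X(D_{x'}^2w,b,t).
\]
By~\eqref{dual} and~\eqref{sign}, $F(D^2u)=0$ away from the origin. On the axis, $x_n=s^{2m+1}/(2m+1)$ and $u=s^{2m+2}/(2m+2)$, which is the stated profile.

\subsubsection*{The equation at the origin}
Suppose that $\psi\in C^2$ and $u-\psi$ has a local minimum at $0$. We may assume that it is strict. For small $\eta>0$ the function $u-\psi-\eta x_1$ has a local minimum at a point $x^\eta$, with $x^\eta\to0$ as $\eta\to0$. Since $\nabla(u-\psi)(0)=0$, we have $x^\eta\ne0$. Hence $F(D^2\psi(x^\eta))\le F(D^2u(x^\eta))=0$, and in the limit $F(D^2\psi(0))\le0$. Local maxima are treated in the same way. Finally, for small $r$ the function $r^{-2}u(rx)$ solves the same equation in $B_2$.
\end{proof}

\subsection{Statement and proof of the dichotomy}
We use the following special case of~\cite[Theorem 2.3]{Zhou}. Let $\mathcal A$ be a nonempty compact set of nonnegative symmetric matrices of trace one, invariant under orthogonal conjugation. If $\norm{g}_{C^{1,1}(S)}\le1$, then there is a function $v\in C^{1,1}_{loc}(B_1)\cap C(\overline{B_1})$ with
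\begin{equation}\label{zhou}
\max_{A\in\mathcal A}\tr(AD^2v)=0\ \text{ a.e.},\qquad v=g\ \text{ on } S,\qquad |D^2v|\le\frac{C}{1-|x|^2},
\end{equation}
where $C$ does not depend on $g$. Such a function is a viscosity solution, by Bony's maximum principle~\cite{Lions}.

\begin{thm}\label{thm:dichotomy}
Consider \eqref{PDE},\eqref{D}, with $f$ satisfying~\eqref{A}.
\begin{enumerate}
\item If $F$ is concave, then \eqref{est} holds for every $\alpha\in(0,1]$, with $C$ independent of $g$.
\item If $F$ is not concave, then for every $\alpha>0$ there is a real analytic function $g$ on $S$ such that the solution is not $C^{1,\alpha}$ in any neighborhood of the origin.
\end{enumerate}
\end{thm}

\begin{proof}
~
\subsubsection*{The concave case}
By~\eqref{A} and concavity, $F(X)=\min_{A\in\mathcal A}\tr(AX)$ for a set $\mathcal A$ as above. Applying~\eqref{zhou} to $-u$ and using homogeneity, we obtain~\eqref{est} for $\alpha=1$.

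Now let $\alpha<1$ and $\norm{g}_{C^{1,\alpha}}=1$. By mollification, choose $g_l$ for $l\ge0$ with
\[
\norm{g-g_l}_{L^\infty}\le C2^{-l(1+\alpha)},\qquad\norm{g_l}_{C^{1,1}}\le C2^{l(1-\alpha)} .
\]
Let $v_l=u_{g_{l+1}}-u_{g_l}$. By~\eqref{contraction} and the case $\alpha=1$, in $B_{1/2}$ we have $|v_l|\le C2^{-l(1+\alpha)}$ and $|D^2v_l|\le C2^{l(1-\alpha)}$. By interpolation, $|\nabla v_l|\le C2^{-l\alpha}$. Thus $u=u_{g_0}+\sum v_l$ converges in $C^1(B_{1/2})$, and
\[
|\nabla u(x)-\nabla u(y)|\le C\sum_{l\ge0}\min\bigl(2^{-l\alpha},\,2^{l(1-\alpha)}|x-y|\bigr)\le C|x-y|^\alpha .
\]

\subsubsection*{Identifying the operator at infinity}
For a symmetric $(n-1)\times(n-1)$ matrix $M$, let $G(M)=f(\lambda_1(M),\dots,\lambda_{n-1}(M))$. Suppose that $M_0$ has simple eigenvalues. The function
\[
t\det\bigl(X(M,b,t)-\lambda I\bigr)
\]
is a polynomial in $(M,b,t,\lambda)$, because $X$ depends on $1/t$ through a matrix of rank one. At $b=0$, $t=0$ it equals $\det(M-\lambda I)$. So near $(M_0,0,0)$ it has $n-1$ simple roots $\Lambda_i(M,b,t)$, which are analytic and satisfy $\Lambda_i(M,0,0)=\lambda_i(M)$. For small $t>0$ they are the $n-1$ smallest eigenvalues of $X$, since the largest is at least $1/t$. Hence $F$ is analytic at infinity near $M_0$, with $H=f(\Lambda_1,\dots,\Lambda_{n-1})$, and its operator at infinity is $G$.

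\subsubsection*{Finding a direction of convexity}
By the interlacing of eigenvalues and the monotonicity of $f$,
\[
F(X)=\min\{G(X|_\Pi)\mid \Pi \text{ is a hyperplane through } 0\},
\]
where $X|_\Pi$ is the restricted quadratic form. So if $F$ is not concave, then neither is $G$.

The function $G$ is continuous. It is analytic outside the set of matrices with a repeated eigenvalue, which is an algebraic set of codimension two. The segments which avoid this set are dense among all segments. If $D^2G\le0$ held off the set, $G$ would be concave on these segments, and by continuity on all segments. Therefore there are $M_0$, with simple eigenvalues, and $Y$ such that $D^2G(M_0)[Y,Y]>0$.

Since $G(M+tI)=G(M)+t$, we have $DG(M_0)[I]=1$, and adding multiples of $I$ to $M_0$ and $Y$ does not change $D^2G(M_0)[Y,Y]$. So we can arrange that $G(M_0)=0$ and $DG(M_0)[Y]=0$.

\subsubsection*{Conclusion}
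Apply Theorem~\ref{thm:singular} with $1/(2m+1)<\alpha$, and let $g$ be the restriction of $u$ to $S$. Then $g$ is analytic, and $u$ is the solution of \eqref{PDE},\eqref{D} by uniqueness.
\end{proof}

The ball plays no role in part (2). After a translation and a dilation, the same function is a solution in any given bounded domain, analytic near the boundary and singular at any given interior point.

\subsection{Applications}
Suppose that $M_0=\operatorname{diag}(\mu_1,\dots,\mu_{n-1})$ with $\mu_1<\dots<\mu_{n-1}$, and that $G(M)=f(\lambda(M))$ with $f$ smooth near $\mu$. For $i<k$ and $Y=e_i\otimes e_k+e_k\otimes e_i$, the perturbation formula for simple eigenvalues gives
\begin{equation}\label{offdiag}
DG(M_0)[Y]=0,\qquad D^2G(M_0)[Y,Y]=2\,\frac{\partial_kf(\mu)-\partial_if(\mu)}{\mu_k-\mu_i}.
\end{equation}

\subsubsection*{Weighted traces}
Consider $\sum a_i\lambda_i[u]=0$, where the $a_i\ge0$ are not all zero. If the weights are nonincreasing, the operator is concave. If $a_n=0$ and $a_i<a_k$ for some $i<k$, then \eqref{offdiag} gives~\eqref{bend}. Changing $u$ to $-u$ reverses the weights. So among the weighted traces with $a_1a_n=0$, the estimate~\eqref{est} holds exactly when the sequence $a_1,\dots,a_n$ is monotone. For all the others, every H\"older exponent fails with analytic data.

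\subsubsection*{The special Lagrangian equation}
Let $F=\sum\arctan\lambda_i-\Theta$, with $n\ge3$. For $X=X(M,b,t)$, the quantity $1/\lambda_n=t/(t\tr X-t\sum\Lambda_i)$ is analytic across $t=0$. So $F$ is analytic at infinity near any $M_0$ with simple eigenvalues, and $G=\sum_{i<n}\arctan\lambda_i+\pi/2-\Theta$. By~\eqref{offdiag}, condition~\eqref{bend} holds if $\mu_1+\mu_2<0$. This is compatible with $G(M_0)=0$ exactly when $|\Theta|<(n-2)\pi/2$. Thus Theorem~\ref{thm:singular} also recovers the result of~\cite{WY} that every H\"older exponent fails at every subcritical phase.

\section{Prescribing the Solution in a Ball}\label{sec:universal}

Given integers $d,k\ge1$, set
\[
N=2(k+1)d,\qquad b=(d+2)(N+1),\qquad m=(d+1)(b+1),\qquad r=\frac1{8\sqrt N}.
\]

\subsection{Lipschitz functions as smooth min-max}
Let $Q=[\frac1{4N},\frac1{2N}]^N$.

\begin{lemma}\label{lem:code}
Let $\varphi:\R^d\to[0,1]$ be $1$-Lipschitz. There are functions $h_0,\dots,h_d$ on $[-1,1]^d\times[0,1]^N$, with $C^{k,1}$ norms at most $C(d,k)$, such that
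\begin{enumerate}
\item $\max_ih_i(\xi,\theta)\ge\varphi(\xi)$ for all $\xi$ and $\theta$;
\item for each $\xi$ there is $\theta^*\in Q$ with $h_i(\xi,\theta^*)=\varphi(\xi)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the Cantor set of numbers $\sum_{l\ge1}3\sigma_l4^{-l}$, with $\sigma_l\in\{0,1\}$. For a point of $K^{2k+2}$, read its $2k+2$ binary digits in place $l$ as the $l$th digit of a number in base $4^{k+1}$. This maps $K^{2k+2}$ onto $[0,1]$. Two points whose digits first differ in place $l$ are at least $4^{-l}$ apart, while their images are at most $4^{-(k+1)(l-1)}$ apart. Taking $d$ copies and rescaling, we get a compact set $E\subset Q$ and a surjection $Y:E\to[-1,1]^d$ with
\[
|Y(\theta)-Y(\theta')|\le C|\theta-\theta'|^{k+1}.
\]
The function $T=\varphi\circ Y$ satisfies the same bound.

By Whitney's extension theorem~\cite[Chapter VI, Theorem 4]{Stein}, $Y$ and $T$ extend to $C^{k,1}$ functions on $\R^N$, with controlled norms, whose derivatives of orders $1,\dots,k$ vanish on $E$. Taylor's formula at a nearest point of $E$ gives
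\[
T(\theta)\ge\varphi(Y(\theta))-C\dist(\theta,E)^{k+1}.
\]
Let $\Delta$ be the regularized distance to $E$~\cite[Chapter VI, Theorem 2]{Stein}. It is comparable to $\dist(\cdot,E)$, and $|\partial^\beta\Delta|\le C_\beta\Delta^{1-|\beta|}$ off $E$. Hence $\Delta^{k+1}$ is $C^{k,1}$ on bounded sets. Choose $v_0,\dots,v_d\in\R^d$ with $\max_iv_i\cdot\xi\ge|\xi|$ for all $\xi$, and put
\[
h_i(\xi,\theta)=T(\theta)+C'\Delta(\theta)^{k+1}+v_i\cdot(\xi-Y(\theta)).
\]
For $C'$ large, $\max_ih_i\ge\varphi(Y(\theta))+|\xi-Y(\theta)|\ge\varphi(\xi)$. For (2), take $\theta^*\in E$ with $Y(\theta^*)=\xi$.
\end{proof}

\subsection{Statement and proof of the theorem}

\begin{thm}\label{thm:universal}
Let $m\le j\le n-m$, and let $\varphi:\R^d\to\R$ be bounded and Lipschitz. There is $g\in C^{k,1}(S)$, with
\[
\norm{g}_{C^{k,1}(S)}\le C(n,d,k)\norm{\varphi}_{C^{0,1}(\R^d)},
\]
such that the solution of $\lambda_j[u]=0$ with data $g$ satisfies
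\[
u(x)=\varphi(x_1,\dots,x_d)\qquad\text{for all } x\in B_r\subset\R^n .
\]
\end{thm}

In the language of the game in~\cite{BR}, the data makes one player choose $\theta$ and lets the other answer with the index $i$. The proof uses only Lemma~\ref{lem:planes}.

\begin{proof}
We may multiply $\varphi$ by a positive number and add a constant, so we assume that it is as in Lemma~\ref{lem:code}.

\subsubsection*{Coordinates and planes}
Write $x=(\xi,y,z,p,q)$, where $\xi\in\R^d$,
\[
y=(y_0,\dots,y_N)\in(\R^{d+2})^{N+1}=\R^b,\qquad z=(z_0,\dots,z_d)\in(\R^b)^{d+1},
\]
$p\in\R^{j-m}$ and $q\in\R^{n-j+1-b}$. The dimensions add up to $n$. A plane on which $(y,q)$ is free, or on which one pair $(z_i,q)$ is free, and the other variables are fixed, has dimension $n-j+1$. A plane on which $z$ and $p$ are free, and $y$ ranges over a plane of dimension at least $d+1$, has dimension at least $j$.

\subsubsection*{The boundary data}
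Let $\zeta:[0,\infty)\to[0,1]$ be smooth, with $\zeta=0$ on $[0,\frac14]$ and $\zeta=1$ on $[\frac12,\infty)$. Put
\[
\theta(y)=\frac{(|y_1|^2,\dots,|y_N|^2)}{|y|^2},\qquad
\eta_i(z)=\zeta(|z_i|)\prod_{l\ne i}\bigl(1-\zeta(|z_l|)\bigr).
\]
Then $\eta_i\ge0$ and $\sum\eta_i\le1$. With $L=1+\max_i\sup|h_i|$, define
\[
g(x)=\zeta(|y|)\sum_{i=0}^d\eta_i(z)\,h_i(\xi,\theta(y))+L\,\zeta(|q|).
\]
This function has the stated $C^{k,1}$ bound, and
\begin{equation}\label{qlarge}
g\ge1\ge\varphi\qquad\text{where } |q|\ge\tfrac12 .
\end{equation}
Fix $x^0=(\xi,y^0,z^0,p^0,q^0)\in B_r$, and note that $r\le\frac1{16}$. The variable $\xi$ stays fixed from now on.

\subsubsection*{The lower bound}
Consider first a point $x=(\xi,y,z^0,p^0,q)\in B_1$ with $|y|=\frac12$. Choose $i$ with $h_i(\xi,\theta(y))\ge\varphi(\xi)$, and take the plane through $x$ on which $(z_i,q)$ is free. Where it meets $S$ we have $|z_i|^2+|q|^2\ge\frac34-r^2>\frac12$. So either $|q|\ge\frac12$ and \eqref{qlarge} applies, or $|z_i|\ge\frac12$. In the second case $\eta_i=1$ and the other $\eta_l$ vanish, so $g\ge h_i(\xi,\theta(y))$. In both cases $g\ge\varphi(\xi)$. By Lemma~\ref{lem:planes}, $u(x)\ge\varphi(\xi)$.

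Now take the plane through $x^0$ on which $(y,q)$ is free, and let $D$ be its intersection with $B_1\cap\{|y|<\frac12\}$. A point of $\partial D$ is either of the kind just considered, or lies on $S$ and has $|q|\ge\frac12$. Hence $u\ge\varphi(\xi)$ on $\partial D$, and so $u(x^0)\ge\varphi(\xi)$.

\subsubsection*{The upper bound on a cone}
Now fix $q=q^0$, so that $\zeta(|q|)=0$. Take $\theta^*$ from Lemma~\ref{lem:code}(2), and put $\theta_0^*=1-\sum_{l\ge1}\theta_l^*$. Then $\theta_l^*\ge\frac1{4N}$ for $l=0,\dots,N$. Define the cone
\[
\mathcal C=\{y \mid |y_l|^2=\theta_l^*|y|^2\ \text{ for } l=0,\dots,N\}.
\]
Since $\varphi\ge0$ and $\sum\eta_i\le1$,
\begin{equation}\label{gsmall}
g\le\varphi(\xi)\qquad\text{where } y\in\mathcal C \text{ or } |y|\le\tfrac14 .
\end{equation}
Every point of $\mathcal C$ lies in a linear subspace of the form
\[
\bigl\{\bigl(\sqrt{\theta_l^*}\,R_lw\bigr)_{l=0}^N \bigm| w\in\R^{d+2}\bigr\}\subset\mathcal C,
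\]
for suitable orthogonal matrices $R_l$. Let $y$ range over this subspace, and let $z$ and $p$ be free. By~\eqref{gsmall} and Lemma~\ref{lem:planes},
\begin{equation}\label{oncone}
u\le\varphi(\xi)\qquad\text{at all points } (\xi,y,z,p,q^0)\in\overline{B_1} \text{ with } y\in\mathcal C .
\end{equation}

\subsubsection*{Reaching the cone}
We have $|y_l^0|^2<r^2\le\theta_l^*/16$. Define $c_l>0$ by $c_l^2=\theta_l^*/16-|y_l^0|^2$. Choose linear isometries $J_l:\R^{d+1}\to\R^{d+2}$ whose ranges are orthogonal to $y_l^0$, and set
\[
y_l(w)=y_l^0+c_lJ_lw,\qquad w\in\R^{d+1}.
\]
Then $|y_l(w)|^2=|y_l^0|^2+c_l^2|w|^2$. Hence $|y(w)|\le\frac14$ for $|w|\le1$, and $y(w)\in\mathcal C$ for $|w|=1$. The points $(\xi,y(w),z,p,q^0)$ form a plane of dimension $j$ through $x^0$. Let $D$ be the part of this plane in $B_1$ where $|w|<1$. By~\eqref{gsmall} and~\eqref{oncone}, $u\le\varphi(\xi)$ on $\partial D$. Therefore $u(x^0)\le\varphi(\xi)$.
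\end{proof}

\subsection{Consequences}
Take $d=1$, so that $m=12k+20$. For $m\le j\le n-m$ and data in $C^{k,1}$, the derivative $\partial_1u$ can be any bounded measurable function of $x_1$ in $B_r$. In particular, the solution can fail to be $C^1$ on every open subset of $B_r$, and its gradient can lie outside $BV$ and outside $W^{s,1}$ for every $s>0$. For the same data, the solutions with $j=1$ and $j=n$ are $C^{1,1}$ in $B_{1/2}$.

Finally, the dimension in Theorem~\ref{thm:universal} has to grow linearly with $k$. By~\cite{KT}, a bounded subset of $C^{k,1}(S)$ is covered by $\exp(C\eps^{-(n-1)/(k+1)})$ balls of radius $\eps$ in the uniform norm. The unit ball of the Lipschitz functions on a $d$-dimensional ball requires at least $\exp(c\eps^{-d})$ of them. By~\eqref{contraction}, the conclusion of the theorem can therefore hold only if $n-1\ge(k+1)d$.

\end{document}
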